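# How to Count Any Motif by Crawling, with a Nearly Optimal Number of Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

A crawler starts at one vertex of an unknown graph and can only query vertices that it has already discovered. Bera and Seshadhri (KDD '20) showed that a crawler can estimate the triangle count while seeing a small part of a rapidly mixing graph. How much must it see to count an arbitrary motif, and what is the true price of slow mixing?

We give an algorithm, MOSAIC, that counts any fixed connected motif in this model. Its query complexity is an explicit function of the number of edges $m$, the degeneracy $\alpha$, the relaxation time $\tau$ and the count $T$. We prove that this function is optimal up to a single logarithmic factor, for all values of the four parameters. The lower bound holds for every motif in vertex-labelled graphs. In unlabelled graphs it holds for every core, which covers cliques, odd cycles and almost all motifs.

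For example, a Hamiltonian motif on $k\ge4$ vertices can be counted with $\widetilde O(m^{k/2}/T+\tau m/T^{2/k})$ queries, even when $m$ is unknown. The first term is the known cost of counting with free uniform edge samples, so the price of crawling is additive.

## 1 Introduction

Counts of small subgraphs, or motifs, are among the most widely used statistics of a network. Many networks can be reached only through an interface that reports the neighbors of a known vertex. Most sublinear counting algorithms cannot be run directly on such networks, since they start from uniform random vertices or edges.

Bera and Seshadhri [6] studied triangle counting under this restriction. Their algorithm TETRIS takes one long random walk and samples among its edges. Bera, Choudhari, Haddadan and Ahmadian [5] extended the method to cliques and near-cliques. In both results, the cost depends on the largest number of copies assigned to one edge and includes $\sqrt m$ times the mixing time. Neither comes with a matching lower bound.

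For a general motif, one can run the algorithm of Assadi, Kapralov and Khanna [2] and produce each of its edge samples by a fresh walk. This multiplies the entire cost by the mixing time. So the basic question has remained open.

*For a given motif, how many queries does a crawler need to estimate its count?*

### 1.1 Problem description

The input is a connected simple graph $G=(V,E)$ with $m$ edges. The motif $H$ is a fixed connected graph on $\{1,\dots,k\}$, where $k\ge3$.

**Definition 1.1.** A *copy* of $H$ is a subgraph of $G$ isomorphic to $H$. When the vertices of $G$ have labels in $\{0,\dots,k\}$, a *labelled copy* is a homomorphism $H\to G$ that sends each $v$ to a vertex labelled $v$. The motif is a *core* if every homomorphism $H\to H$ is an automorphism.

Let $T$ be the number of copies being counted. The goal is to output a value in $(1\pm\varepsilon)T$ with probability at least $2/3$.

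**The random walk access model.** As in [6], the algorithm starts from an arbitrary seed and has three queries on discovered vertices.

- *Random neighbor query:* returns a uniform neighbor of a vertex.
- *Degree query:* returns the total degree of a vertex.
- *Edge query:* tells whether two vertices are adjacent.

The label of a vertex is visible once the vertex is discovered.

**Parameters.** Put $M=2m$. The algorithm receives $m$, an upper bound $\alpha\in[1,\sqrt M]$ on the degeneracy, and an upper bound $\tau\ge1$ on the relaxation time (the inverse spectral gap). The choice $\alpha=\sqrt M$ is valid for every graph. The algorithm knows nothing about $T$. We discuss unknown $m$ below.

**Complexity measure.** We count queries. Hidden constants depend only on $H$, and $\widetilde O$ also hides polynomials in $1/\varepsilon$ and $\log m$.

### 1.2 Our contributions

**A crawler for every motif.** MOSAIC (MOtif Sampling And Inference by Crawling) handles every connected motif and makes no assumption on how its copies are distributed. It also exploits low degeneracy for general motifs.

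**Matching lower bounds.** For labelled motifs and for cores, no crawler can improve on MOSAIC by more than a factor $O(\log m)$ at constant accuracy. This holds for arbitrary adaptive crawlers and for every setting of $m,\alpha,\tau,T$.

**The role of mixing.** The dependence on $\tau$ is governed by the cuts of the motif. For cliques, $\tau$ appears in a separate additive term. For the labelled path on four vertices, it multiplies the whole cost. For the labelled tailed triangle, the cost grows with $\tau$, stays flat over a polynomial range, and then grows again.

### 1.3 Main Theorem

Let $\iota$ be the independence number of $H$. Let $\delta$ be the maximum of $|D|-|N(D)|$ over independent sets $D$ of $H$, including the empty set. Define
$$B=M^{\iota}\alpha^{k+\delta-2\iota}.$$
Up to constants, $B$ is the largest possible number of copies. The fractional edge cover number of $H$ is $\rho=(k+\delta)/2$ [28]. Thus $B$ is the classical bound $M^\rho$ [1, 3, 18] when $\alpha=\sqrt M$.

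For capacities $c_e\ge1$ on the edges of $H$, let
$$\Phi(c)=\max\Big\{\prod_v n_v\ :\ n_v\ge1,\quad n_un_v\le c_{uv}\ \text{ and }\ \min(n_u,n_v)\le\alpha\ \text{ for all } uv\in E(H)\Big\}.$$
For a nonempty $J\subseteq V(H)$ and $\tau\le q\le M$, set
$$c^{J,q}_e=\begin{cases}\tau M/q&\text{if both ends of $e$ are in $J$,}\\ M/q&\text{if exactly one end is in $J$,}\\ M&\text{otherwise.}\end{cases}$$
These capacities describe copies whose $J$-part lies in a region of volume $\tau M/q$ that has only $M/q$ boundary edges. Finally, define
$$A(q)=\max\Big\{\frac Bq,\ \max_{J\neq\emptyset}\Phi(c^{J,q})\Big\},\qquad Q(T)=\min\{q\in[\tau,M]:A(q)\le T\},$$
with $Q(T)=M$ if no such $q$ exists. Informally, $A(q)$ is the number of copies that can be hidden from $q$ queries. After taking logarithms, it is the maximum of a constant number of linear programs.

**Theorem 1.2.** *Let $T$ be the number of copies, induced copies or labelled copies of $H$. With probability at least $2/3$, MOSAIC outputs a value in $(1\pm\varepsilon)T$ after $O(\varepsilon^{-6}Q(T)\log m)$ queries.*

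**Theorem 1.3.** *There is a constant $C=C(H)$ with the following property. Fix $m,\alpha,\tau$ and $1\le T\le B$. Consider connected graphs with at most $Cm$ edges, degeneracy at most $C\alpha$ and relaxation time at most $C\tau$. Distinguishing those with no labelled copy of $H$ from those with at least $T$, with probability $2/3$, requires $\Omega(Q(T))$ queries.*

*This holds even if the algorithm is told the exact number of edges and may ask for the $i$-th neighbor of a discovered vertex. If $H$ is a core, it also holds for ordinary copies in unlabelled graphs.*

The constant $C$ affects $Q$ by at most a constant factor (Lemma 3.1), so the two theorems match. Section 6 derives the following values for $1\le T\le B$.

| Motif | Degeneracy bound | Order of $Q(T)$, capped at $m$ |
|---|---|---|
| Hamiltonian | $\sqrt M$ | $m^{k/2}/T+\tau m/T^{2/k}$ |
| $k$-clique | any $\alpha$ | $\frac mT\big(\alpha^{k-2}+\tau\min\{\alpha,T^{1/k}\}^{k-2}\big)$ |
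| Path on four vertices | any $\alpha$ | $\tau m^2/T$ |
| Tailed triangle | $\sqrt M$ | $\min\{\tau m^2/T,\sqrt{m^3/T}\}+\tau m/\sqrt T$ |

If $m$ is unknown, the collision estimator of [6] supplies it for an extra $\widetilde O(\tau\sqrt m)$ queries. For almost all motifs, this term can be avoided.

**Theorem 1.4.** *Let $H$ be Hamiltonian with $k\ge4$. Given only $\tau$, $\varepsilon$ and a bound $\overline M$ with $M\le\overline M\le M^{O(1)}$, a crawler can estimate $T$ within a factor $1\pm\varepsilon$, with probability at least $2/3$, using*
$$\widetilde O\Big(\min\Big\{m,\ \frac{m^{k/2}}{T}+\frac{\tau m}{T^{2/k}}\Big\}\Big)$$
*queries.*

Almost every graph is a Hamiltonian core (see [20] for cores). For these motifs, Theorem 1.4 is optimal up to polylogarithmic factors. We do not claim optimality for unlabelled motifs that are not cores, such as stars and even cycles. We have not optimized the dependence on $\varepsilon$.

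### 1.4 Main Ideas and Challenges

Like TETRIS, we use long walks as pools of samples. We take one walk for each vertex in an independent set of $H$, pick one position from each walk, and try to grow a copy. The usual analysis treats a walk of length $q$ as only $q/\tau$ independent samples. To do better, we must understand which copies a walk can miss.

A walk misses sets of small electrical capacity. Such a set has a potential function of small energy. A copy has only $k$ vertices, so the values of the potential on it leave a gap of constant width. This gap cuts $H$ into two parts. One part lies in a region of small volume, and every cut edge is one of the few edges on which the potential jumps. This is exactly the situation described by $c^{J,q}$. Because the gap has constant width, we avoid the quadratic loss in Cheeger's inequality. Our key result, Lemma 4.3, makes this argument for several sets at once.

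The second challenge is that the right independent set depends on the copy, through a degeneracy ordering of $G$ that a crawler cannot compute. We therefore run all the samplers. When one of them finds a copy, we simulate what the others would have experienced had they found that copy. This lets us count each copy once in expectation, without ever learning the ordering.

The lower bound realizes both terms of $A(q)$. It hides either a few edges or a whole region, and then attaches expanders to control the relaxation time.

## 2 Related Work

Dasgupta, Kumar and Sarlós [13] and Chierichetti et al. [11] formalized access by crawling. Lower bounds in this setting are known for sampling vertices [12] and for estimating the size of a graph from random walks [4]. The closest results to ours are the algorithms of [5, 6]. Their bounds use the maximum number of copies per edge as an extra parameter, and can be smaller than ours when that parameter is promised to be small. A recent survey [19] singles out slow mixing as a direction for improvement.

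With uniform vertex samples, nearly optimal bounds are known for triangles [15] and for cliques in graphs of low arboricity [16]. Eden, Levi, Ron and Rubinfeld [14] count Hamiltonian motifs in $n$-vertex graphs with $\widetilde O(n/T^{1/k}+m^{k/2}/T)$ queries. Theorem 1.4 is the counterpart of their result for crawlers. With uniform edge samples, any motif can be counted with $\widetilde O(m^\rho/T)$ queries [2], and triangles with $\widetilde O(m\alpha/T)$ queries [8].

We use several existing ideas.

- Extending a partial copy from its vertex of least degree comes from [10, 16]. Rooting a pattern at the sources of an acyclic orientation is central to [9].
- The entropy step in Lemma 4.3 follows [18, 27], and Lemma 3.2 is standard potential theory.
- Our rule against double counting is inspired by Karp, Luby and Madras [22].
- Degree-preserving switches appear in the lower bounds of [2, 15, 17].
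- Edge queries have been used for size estimation in [7, 23]. Our size estimator is a form of bridge sampling [26].

## 3 Preliminaries

An *arc* is an ordered pair of adjacent vertices, so $G$ has $M$ arcs. We write $d(x)$ for the degree and put $\pi(x)=d(x)/M$. For the analysis, fix an ordering $\prec$ of $V$ in which each vertex has at most $\alpha$ later neighbors.

**Lemma 3.1.**

1. *Multiplying all capacities, and optionally $\alpha$, by $C\ge1$ multiplies $\Phi$ by at most $C^k$.*
2. *When all capacities equal $M$, some feasible $(n_v)$ has product $B$ and has $n_un_v=M$ on some edge.*
3. *If $\tau\le M$, then $A$ is continuous and nonincreasing, $A(\tau)\ge B$, and $C^{-k}A(q)\le A(Cq)\le A(q)/C$ for $\tau\le q\le Cq\le M$.*
4. *Increasing $m,\alpha,\tau$ by constant factors increases $Q(T)$ by at most a constant factor.*

*Proof.* (1) Replace each $n_v$ by $\max(1,n_v/C)$.

(2) Let $D$ attain $\delta$, let $I^*$ be a maximum independent set, and put $X=I^*\cap N(D)$. Since $N(D\cap I^*)\subseteq N(D)\setminus X$, the choice of $D$ gives $|X|\le|D\setminus I^*|$. Hence $(I^*\setminus X)\cup D$ is also a maximum independent set, and we may assume $D\subseteq I^*$.

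Give the value $M$ to $D$, the value $1$ to $N(D)$, the value $M/\alpha$ to $I^*\setminus D$, and the value $\alpha$ to all other vertices. This is feasible and has product $B$. Any edge at $D$ has product $M$. If $D$ is empty, so does any edge at $I^*$.

(3) Item 2 with $J=V(H)$ gives $A(\tau)\ge B$. Item 1 and monotonicity give continuity and the first inequality. For the second, take a feasible point for $c^{J,Cq}$ and multiply one $n_v$ with $v\in J$ by $C$. The result is feasible for $c^{J,q}$.

(4) Let the factors be at most $C$, let $A'$ be the new function, and put $q=Q(T)$. If $C^2C'q\le M$, items 1 and 3 give $A'(C^2C'q)=O(A(C'q))=O(T/C')$. This is at most $T$ for a large constant $C'$. Otherwise, the new value of $Q$ is at most $CM=O(q)$. ∎

**Random walks.** Let $P$ be the transition matrix of the simple random walk. Write $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and
$$\mathcal E(f,g)=\langle f,(\mathrm{Id}-P)g\rangle=\frac1{2M}\sum_{\text{arcs }(x,y)}(f(x)-f(y))(g(x)-g(y)).$$
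Let $f_1\equiv1,f_2,\dots$ be orthonormal eigenfunctions of $\mathrm{Id}-P$. Their eigenvalues satisfy $\mu_1=0$ and $1/\tau\le\mu_j\le2$ for $j\ge2$.

All our walks are lazy, with transition matrix $(\mathrm{Id}+P)/2$. From any start, such a walk is within total variation distance $\zeta$ of $\pi$ after $O(\tau\log(M/\zeta))$ steps [25, Chapter 12].

Fix $q\ge\tau$, and define
$$\langle f,g\rangle_*=\frac q\tau\langle f,g\rangle+q\,\mathcal E(f,g),\qquad \mathrm{cap}(S)=\min\{\|h\|_*^2:h\ge1\text{ on }S\}.$$
The *Green kernel*
$$K(x,y)=\sum_j\frac{f_j(x)f_j(y)}{q(1/\tau+\mu_j)}$$
satisfies $\langle K(x,\cdot),h\rangle_*=h(x)$. The *density* $\xi(x)$ of a walk is the fraction of its positions equal to $x$, divided by $\pi(x)$.

**Lemma 3.2.**

1. *$0\le K(x,y)\le M$.*
2. *$\mathrm{cap}\{y:K(x,y)\ge\theta\}\le1/\theta$ for every $x$ and $\theta>0$.*
3. *Let $\xi_1,\dots,\xi_s$ be the densities of independent stationary walks with $R$ positions each. For every $w:V^s\to\mathbb R$,*
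$$\mathbf E\Big(\sum_xw(x)\prod_a\xi_a(x_a)\Big)^2\le\sum_{x,y}w(x)w(y)\prod_a\Big(1+\frac{8q}RK(x_a,y_a)\Big).$$

*Proof.* (1) We have $K(x,y)=\frac1q\sum_{i\ge0}(1+1/\tau)^{-i-1}P^i(x,y)/\pi(y)\ge0$. Also $\sum_y\pi(y)K(x,y)=\tau/q\le1$, and $\pi(y)\ge1/M$.

(2) Let $g=K(x,\cdot)/\theta$ and $h=\min(g,1)$. Then $h^2\le hg$, and $(h(y)-h(z))^2\le(h(y)-h(z))(g(y)-g(z))$ for all $y,z$. Hence $\|h\|_*^2\le\langle g,h\rangle_*=h(x)/\theta\le1/\theta$.

(3) For one walk, $\mathbf E[\langle\xi,f_i\rangle\langle\xi,f_j\rangle]$ is $0$ for $i\ne j$ and is $1$ for $i=j=1$. For $i=j\ge2$ it equals
$$\frac1{R^2}\sum_{r,r'=1}^R(1-\mu_j/2)^{|r-r'|}\le\frac4{R\mu_j}\le\frac{8q}R\cdot\frac1{q(1/\tau+\mu_j)}.$$
Both sides of the claim are therefore diagonal quadratic forms in the coefficients $\sum_xw(x)\prod_af_{j_a}(x_a)$, and the inequality holds term by term. ∎

## 4 The Main Result and MOSAIC

We count a family $\mathcal F$ of homomorphisms $H\to G$ in which membership can be checked with $O(1)$ queries. For copies and induced copies, we take the corresponding injective maps and divide by $|\mathrm{Aut}(H)|$ at the end. Since $Q$ is nonincreasing, we may assume $T=|\mathcal F|$. We may also assume $1/M\le\varepsilon\le1/4$, because for smaller $\varepsilon$ we can afford to read the graph.

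**Types.** Call $x\in V$ *low* if $d(x)\le\alpha$, and *high* otherwise. A *type* $\sigma=(L,<)$ consists of a set $L\subseteq V(H)$ and an ordering of $V(H)$ that lists $L$ first. There are $O(1)$ types, which we list in a fixed order.

Each $\phi\in\mathcal F$ has a type. Its *low set* $L$ consists of the vertices with low images. Its ordering lists $L$ numerically, and then the other vertices by the $\prec$-order of their images, with ties broken numerically. Let $\mathcal F_\sigma$ be the set of maps of type $\sigma$. A crawler can recognize the low set of a map, but not its ordering.

Fix a type $\sigma$. Let $I$ be the independent set chosen greedily in the order $<$. Call its members *roots*, and put $s=|I|$. Every non-root has an earlier root as a neighbor. Consequently:

> $(\ast)$ For maps in $\mathcal F_\sigma$, a non-root has at most $\alpha$ possible images once the images of the earlier roots are fixed.

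Fix a maximum matching in $H$ between $I$ and its complement, and call the partner of a root its *mate*. By the deficiency form of Hall's theorem, at most $\delta$ roots are unmatched.

Let $U_0$ consist of the roots and their mates. Let $v_1,\dots,v_\ell$ be the other vertices, and put $U_j=U_0\cup\{v_1,\dots,v_j\}$. Since $\ell\le k-2s+\delta$, $s\le\iota$ and $\alpha^2\le M$,
$$B_\sigma:=M^s\alpha^\ell\le B.$$

A map $\psi:U_j\to V$ is *valid* if it is a homomorphism of $H[U_j]$ and exactly the vertices of $L\cap U_j$ have low images. For $j<\ell$, the *anchor* of $\psi$ is a vertex of least degree among the images of the neighbors of $v_{j+1}$ in $U_j$. Let $d_\psi$ be its degree.

The basic sampler takes a guess $t\ge T$ and the budget $q=Q(t)$.

> **Algorithm 1: Run$(\sigma,t,q)$**
>
> 1. For each root, generate an independent stationary walk with $R=\lceil q\ln(eM)\rceil$ positions.
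> 2. Perform a $\mathrm{Poisson}(B_\sigma/t)$ number of independent *trials*. In each trial:
>    - Map each root to the vertex at a uniform position of its walk.
>    - For each matched root, map its mate to a random neighbor of its image. For each unmatched root, with image $x$, abandon the trial with probability $1-1/d(x)$.
>    - If the resulting map is valid, make it the node at level $0$.
>    - For $j=1,\dots,\ell$ and each node $\psi$ at level $j-1$, draw $\mathrm{Poisson}(d_\psi/\alpha)$ random neighbors of its anchor. Each draw that validly extends $\psi$ to $v_j$ becomes a child of $\psi$.
> 3. Return the multiset $\mathcal O$ of level-$\ell$ nodes that belong to $\mathcal F$.

The *size* of a run is its total number of walk positions, trials and draws. A run uses $O(1)$ queries per unit of size. We account for the stationary starts at the end.

**Planted runs.** Let $\phi\in\mathcal F$ be an already discovered map with low set $L$. A *run planted at $\phi$* differs from an ordinary run in two ways.

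First, for each root $a$, we put $\phi(a)$ at a uniform position of its walk and generate the rest by walking independently in both directions.

Second, we add one extra trial that uses these positions and has $\phi|_{U_0}$ as its level-$0$ node. This node receives the child $\phi|_{U_1}$ in addition to its ordinary children. That child receives the additional child $\phi|_{U_2}$, and so on down to $\phi$. A crawler can carry out all of this.

Let $\Lambda=C_2/\varepsilon^2$. A run, planted or not, is *good* if its size is at most $\Lambda C_1q\log M$ and $|\mathcal O|\le\Lambda$. We abort a run as soon as it violates either bound. The constants $C_0,C_1,C_2,C_3$ are chosen sufficiently large, in that order.

> **Algorithm 2: MOSAIC**
>
> For $t=C_0B,\ C_0B/2,\ C_0B/4,\dots$:
>
> 1. Set $q=Q(t)$. If $q=M$, read the graph and return the exact count.
> 2. Let $\overline X$ be the average of $\lceil C_3\Lambda/\varepsilon^2\rceil$ independent values $X$. To generate one, start with $X=0$ and do the following for each type $\sigma$.
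>    - Execute Run$(\sigma,t,q)$. Skip $\sigma$ unless the run is good and $\mathcal O\neq\emptyset$.
>    - Pick $\phi$ uniformly from $\mathcal O$. For each earlier type with the same low set, execute a run planted at $\phi$.
>    - If none of these planted runs is good, add $t|\mathcal O|$ to $X$.
> 3. If $\overline X\ge t/4$, return $\overline X$.

### 4.1 Theoretical Analysis of MOSAIC

We first bound the cost of a run. We then bound the second moment of its output on maps of its own type. Finally, we show that the planted runs combine the types correctly.

**Lemma 4.1.** *For each type and $1\le j\le\ell$, the sum of $d_\psi$ over valid maps $\psi$ on $U_{j-1}$ is $O(B\alpha^{j-\ell})$. Moreover, $T=O(B)$.*

*Proof.* Let $U$ be one of the sets $U_i$. Split the valid maps on $U$ into $O(1)$ classes according to the $\prec$-order of their high images, and fix a class. Order $U$ by listing the low roots, then the other low vertices, and then the high vertices in the order of the class.

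Let $I'$ be the set of vertices with no earlier neighbor in this ordering. It is independent, and its low members are exactly the low roots. We encode a map of the class as follows.

- A matched low root and its mate are given by an arc, with $M$ choices.
- An unmatched low root has at most $M$ choices.
- A high vertex of $I'$ has at most $M/\alpha$ choices.
- Every other vertex has at most $\alpha$ choices, given the image of an earlier neighbor.

At most $\delta$ roots are unmatched. So the class has size at most
$$(M/\alpha^2)^{|I'|}\alpha^{|U|+\delta}.\tag{1}$$
For $U=V(H)$ this is at most $B$, which proves $T=O(B)$.

Now let $U=U_{j-1}$. We count pairs $(\psi,i)$ with $1\le i\le d_\psi$. For any neighbor $u\in U$ of $v_j$, the pair $(\psi(u),i)$ can be encoded by one arc. There are three cases.

- If $v_j$ has a low neighbor in $U$, then $i\le\alpha$. The bound (1) grows by a factor $\alpha$.
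- Otherwise, suppose $v_j$ has a neighbor $u\in I'$. Encoding $(\psi(u),i)$ by an arc replaces $M/\alpha$ by $M$. Again (1) grows by a factor $\alpha$.
- Otherwise $I'\cup\{v_j\}$ is independent, so $|I'|\le\iota-1$. Take a root $u$ adjacent to $v_j$. It is high, lies outside $I'$, and is not a mate. Encoding $(\psi(u),i)$ by an arc replaces $\alpha$ by $M$, so (1) grows by a factor $(M/\alpha^2)\alpha$.

In every case, the number of pairs is at most $(M/\alpha^2)^\iota\alpha^{|U|+1+\delta}=B\alpha^{j-\ell}$. ∎

For the next four lemmas, assume $T\le t$ and $q=Q(t)<M$. In particular, $A(q)\le t$. Write $\mathcal O(\phi)$ for the multiplicity of $\phi$ in the output, and $\mathcal O(\mathcal F_\sigma)$ for its sum over $\mathcal F_\sigma$.

**Lemma 4.2.** *An ordinary run has expected size at most $C_1q\log M$. For every $\phi\in\mathcal F$ with low set $L$, we have $\mathbf E\,\mathcal O(\phi)=1/t$ and*
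$$p_\sigma(\phi):=\Pr[\text{the run planted at $\phi$ is good}]=t\,\mathbf E[\mathcal O(\phi)\mathbf 1_{\rm good}].\tag{2}$$

*Proof.* In a single trial, the root images are independent with law $\pi$. So each valid map on $U_0$ arises with probability $M^{-s}$. Each neighbor of an anchor is drawn $1/\alpha$ times in expectation. Hence each valid map on $U_j$ arises $M^{-s}\alpha^{-j}$ times in expectation, which gives $\mathbf E\,\mathcal O(\phi)=1/t$.

By Lemma 4.1, a trial makes $M^{-s}\alpha^{-j}\cdot O(B\alpha^{j-\ell})=O(B/B_\sigma)$ draws for level $j$ in expectation. The expected size is therefore $O(R+B/t)$, and $B/t\le q$.

For (2), we use the Mecke identity [24, Chapter 4]. It states that a Poisson collection $\Pi$ with intensity $\nu$ satisfies
$$\mathbf E\sum_{z\in\Pi}g(z,\Pi)=\sum_z\nu(z)\,\mathbf E\,g(z,\Pi+z)$$
for every $g\ge0$. Apply it to the trials, and then to the children at each level on the way to an occurrence of $\phi$. This produces the extra trial and the extra children. It also conditions the walk of each root $a$ to be at $\phi(a)$ at a uniform position. By reversibility, that conditioned walk is the one used in a planted run. The accumulated factor is $(B_\sigma/t)M^{-s}\alpha^{-\ell}=1/t$. ∎

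The next lemma connects the walk to the cuts of the motif.

**Lemma 4.3.** *Let $\emptyset\ne F\subseteq I$. For each $a\in F$, let $S_a\subseteq V$ satisfy $\mathrm{cap}(S_a)\le\gamma_a$, where $0<\gamma_a\le1$. Then*
$$\big|\{\phi\in\mathcal F_\sigma:\phi(a)\in S_a\text{ for all }a\in F\}\big|=O\Big(A(q)\prod_{a\in F}\gamma_a\Big).$$

*Proof.* Choose $h_a$ with $h_a\ge1$ on $S_a$ and $\|h_a\|_*^2\le\gamma_a$. The two terms of this norm give two bounds.

(i) At most $4\gamma_a\tau M/q$ arcs start at a vertex with $h_a\ge1/2$.

(ii) At most $8k^2\gamma_aM/q$ arcs $(x,y)$ have $|h_a(x)-h_a(y)|\ge1/(2k)$.

Divide $[1/2,1)$ into $k$ equal half-open intervals. For a map $\phi$ being counted, $h_a(\phi(a))\ge1$. So one of the intervals contains none of the values $h_a(\phi(v))$. Let $J_a$ be the set of $v$ whose value lies above that interval. Then $a\in J_a$.

There are $O(1)$ possibilities for $(J_a)_{a\in F}$. Fix one, let $\mathcal C$ be the corresponding nonempty class of maps, and put $J=\bigcup_aJ_a$.

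Suppose an edge $e$ of $H$ meets $J_a$. We claim that $e$ has at most
$$8k^2\gamma_a\,c_e^{J,q}\tag{3}$$
distinct images under $\mathcal C$. If both ends are in $J$, this follows from (i). Otherwise one end is in $J_a$ and the other is outside $J_a$, and it follows from (ii). An edge disjoint from $J$ has at most $M=c_e^{J,q}$ images.

Let $\phi$ be uniform in $\mathcal C$, write $\mathsf H$ for entropy, and set
$$n_v=\exp\mathsf H\big(\phi(v)\mid\phi(u),\,u<v\big).$$
Then $n_v\ge1$ and $\prod_vn_v=|\mathcal C|$. By $(\ast)$, every non-root has $n_v\le\alpha$. For an edge $uv$, we have $n_un_v\le\exp\mathsf H(\phi(u),\phi(v))$, which is at most the number of images of $uv$.

Now replace $n_a$ by $n_a/\gamma_a$ for each $a\in F$. Since $I$ is independent, every edge still has an end of value at most $\alpha$, and at most one of its ends has changed. If that end is $a$, the factor $1/\gamma_a$ cancels the $\gamma_a$ in (3). For the other edges that meet $J$, we use (3) and $\gamma_a\le1$.

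The new values are thus feasible for the capacities $8k^2c^{J,q}$. By Lemma 3.1,
$$|\mathcal C|\Big/\prod_{a\in F}\gamma_a\le(8k^2)^k\,\Phi(c^{J,q})\le(8k^2)^kA(q).\qquad∎$$

**Lemma 4.4.** *An ordinary run of type $\sigma$ satisfies $\mathbf E[\mathcal O(\mathcal F_\sigma)^2]=O(1)$.*

*Proof.* Given the walks, the mean of $\mathcal O(\mathcal F_\sigma)$ is
$$Z=\frac1t\sum_{\phi\in\mathcal F_\sigma}\prod_{a\in I}\xi_a(\phi(a)).$$
Let $Y$ be the contribution of one trial. The number of trials is Poisson, so
$$\mathbf E[\mathcal O(\mathcal F_\sigma)^2]=\mathbf EZ^2+\frac{B_\sigma}t\,\mathbf EY^2.$$

We start with $Y$. By $(\ast)$, a node $\psi$ at level $j$ has at most $\alpha^{\ell-j}$ extensions in $\mathcal F_\sigma$. So its expected contribution $y_\psi$ is at most $1$. Its children form a Poisson collection. Hence the expected number of ordered pairs of distinct contributing leaves with last common ancestor $\psi$ is $y_\psi^2\le y_\psi$. Summing over levels gives $\mathbf EY^2\le(\ell+1)\mathbf EY$. The second term is therefore at most $kT/t\le k$.

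We turn to $Z$. Fix $F\subseteq I$ and vertices $(x_a)_{a\in F}$. For positive thresholds $\theta_a$, we have
$$\big|\{\phi\in\mathcal F_\sigma:K(x_a,\phi(a))\ge\theta_a\text{ for all }a\in F\}\big|=O\Big(t\prod_{a\in F}\min(1,1/\theta_a)\Big).$$
Indeed, apply Lemmas 3.2(2) and 4.3 to the roots with $\theta_a\ge1$. If there are none, use $T\le t$. Integrating each $\theta_a$ over $(0,M]$ gives
$$\sum_{\phi\in\mathcal F_\sigma}\prod_{a\in F}K(x_a,\phi(a))=O\big(t\,(\ln eM)^{|F|}\big).$$
Expanding the product in Lemma 3.2(3), we conclude that
$$\mathbf EZ^2\le\frac{|\mathcal F_\sigma|}{t^2}\sum_{F\subseteq I}O(t)\Big(\frac{8q\ln(eM)}R\Big)^{|F|}=O(1).\qquad∎$$

**Lemma 4.5.** *With probability at least $1-T/(20t)$, we have $|\overline X-T|\le\varepsilon t/5$.*

*Proof.* Set $p_\sigma(\phi)=0$ when $\phi$ and $\sigma$ have different low sets. By (2), the expected amount that type $\sigma$ adds to $X$ after picking $\phi$ is $p_\sigma(\phi)\prod_{\sigma'\text{ before }\sigma}(1-p_{\sigma'}(\phi))$. Therefore
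$$\mathbf EX=\sum_{\phi\in\mathcal F}\Big(1-\prod_\sigma(1-p_\sigma(\phi))\Big)\le T.$$

Since $\mathbf E|\mathcal O|\le T/t\le1$, Markov's inequality and Lemma 4.2 show that an ordinary run fails to be good with probability at most $2/\Lambda$. For each map, keep only the factor of its own type. Then (2), Cauchy–Schwarz and Lemma 4.4 give
$$T-\mathbf EX\le\sum_\sigma\sum_{\phi\in\mathcal F_\sigma}(1-p_\sigma(\phi))=t\sum_\sigma\mathbf E[\mathcal O(\mathcal F_\sigma)\mathbf 1_{\text{not good}}]=O(t/\sqrt\Lambda).$$
This is at most $\varepsilon t/10$ for large $C_2$.

Finally, $0\le X\le O(\Lambda t)$, so $\mathbf{Var}\,X=O(\Lambda tT)$. For large $C_3$, Chebyshev's inequality gives $|\overline X-\mathbf EX|\le\varepsilon t/10$ except with probability $T/(20t)$. ∎

*Proof of Theorem 1.2.* By Lemma 4.1, the first guess is at least $T$. The failure probabilities in Lemma 4.5 sum to at most $1/10$ over all guesses $t\ge T$. Suppose no failure occurs.

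If MOSAIC does not stop at $t$, then $T<t/4+t/20<t/2$. So the next guess is also at least $T$. If it stops in Step 3, then $T\ge t/5$, and the error is at most $\varepsilon T$.

A round with $Q(t)<M$ executes $O(\varepsilon^{-4})$ runs, each with $O(\varepsilon^{-2}Q(t)\log M)$ queries. For such a round, Lemma 3.1(3) gives $Q(2^kt)\le\max\{\tau,Q(t)/2\}$. Moreover, $Q(t)=\tau$ forces $t\ge B$, which holds in only $O(1)$ rounds. So the values $Q(t)$ sum to $O(Q(T))$. If Step 1 reads the graph, then $Q(T)=M$, and coupon collecting takes $O(M\log M)$ queries with probability $0.99$.

It remains to supply stationary starts. Rounds with $Q(t)<M$ have $t\ge1$, so the algorithm uses $M^{O(1)}$ walks in total. Precede each by $O(\tau\log M)$ steps from the seed. This changes the law of the execution by at most $0.01$ in total variation. It fits within the cost of a run because $\tau\le q$. ∎

## 5 The Lower Bound

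We first show how to make a graph mix well without creating copies.

Let $\Gamma$ be a graph with no isolated vertices. Divide its vertices into an *outer* side and a possibly empty *inner* side. A *port* is a vertex together with a position in its adjacency list.

On the ports of each nonempty side, place a connected bounded-degree expander. By this we mean a graph in which every function $f$, with average $\bar f$, satisfies
$$\sum_z(f(z)-\bar f)^2=O\Big(\sum_{\text{edges }zz'}(f(z)-f(z'))^2\Big).$$
Such graphs exist in every size [21]. Join each port to the vertex that owns it, and subdivide every new edge $k$ times. All new vertices get label $0$. Call the result $\Gamma^+$.

**Lemma 5.1.**

1. *$\Gamma^+$ has $O(|E(\Gamma)|)$ edges. Their exact number depends only on the number of ports on each side.*
2. *The degeneracy of $\Gamma^+$ is at most the larger of $2$ and the degeneracy of $\Gamma$.*
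3. *If the inner side is empty, $\Gamma^+$ has relaxation time $O(1)$. If it has $p$ ports and $b\ge1$ edges to the outer side, the relaxation time is $O(1+p/b)$.*
4. *If $H$ is a core, every copy of $H$ in $\Gamma^+$ lies in $\Gamma$ and avoids the leaves of $\Gamma$.*

*Proof.* Item 1 is immediate. For item 2, remove the subdivision vertices first. For item 4, a connected core with $k\ge3$ has minimum degree at least $2$, since a leaf can be folded onto a vertex at distance two. A copy that used part of a subdivided edge would then use all of it, which takes more than $k$ vertices.

For item 3, put $\mathcal D(f)=\sum_{xy\in E(\Gamma^+)}(f(x)-f(y))^2$. The relaxation time is the supremum, over nonconstant $f$, of $\min_c\sum_xd(x)(f(x)-c)^2/\mathcal D(f)$.

Assign each new vertex to the side for which it was created. Let $\bar f$ be the average of $f$ over the expander vertices of one side. Each vertex $x$ of that side can be joined to expander vertices by $d(x)$ paths of length $O(1)$, so that every edge and every expander vertex is used $O(1)$ times in total. Expansion and Cauchy–Schwarz along the paths give
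$$\sum_{x\text{ on that side}}d(x)(f(x)-\bar f)^2=O(\mathcal D(f)).\tag{4}$$
This settles the case of one side.

With two sides, consider an edge from an outer vertex $x$ to an inner vertex $y$. It satisfies
$$(\bar f_{\rm out}-\bar f_{\rm in})^2\le3\big[(\bar f_{\rm out}-f(x))^2+(f(x)-f(y))^2+(f(y)-\bar f_{\rm in})^2\big].$$
Summing over these edges and using (4) gives $b(\bar f_{\rm out}-\bar f_{\rm in})^2=O(\mathcal D(f))$. The inner side has total degree $O(p)$ in $\Gamma^+$. Taking $c=\bar f_{\rm out}$ proves the claim. ∎

*Proof of Theorem 1.3.* We may assume $\tau\le M$, since lowering a larger $\tau$ to $M$ leaves $Q(T)=M$. Put $q=Q(T)$ and $N=\max\{1,\lfloor q/2\rfloor\}$. Since $A$ is continuous and $A(\tau)\ge B\ge T$, we have $A(q)\ge T$. We show that $N/3$ queries are necessary. Indexed neighbor queries simulate random ones, so we consider only the former.

For a feasible point $(n_v)$, the *blow-up* of $H$ has a set $X_v$ of $\lceil n_v\rceil$ vertices labelled $v$ for each $v$. It has a complete bipartite graph between $X_u$ and $X_v$ for each edge $uv$. That bipartite graph has at most $4c_{uv}$ edges and a side of size at most $2\alpha$.

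All vertices added below have label $0$. All switches reuse the same ports, so they preserve degrees. Each graph $\Gamma$ below is a union of $O(1)$ forests and bipartite graphs with a side of size at most $2\alpha$. It therefore has degeneracy $O(\alpha)$.

**Case 1: $B/q\ge T$.** Take the blow-up of the point in Lemma 3.1(2), with $n_un_v=M$ on the edge $uv$. Add a new vertex $x'$ for each $x\in X_u\cup X_v$. For every $(x,y)\in X_u\times X_v$, replace the edge $xy$ by the edges $xy'$ and $x'y$. Call this graph $\Gamma_0$. All its vertices are outer.

Partition $X_u\times X_v$ into $N$ blocks, each containing at least a $1/q$ fraction of the pairs. Obtain $\Gamma_i$ by switching $xy',x'y$ to $xy,x'y'$ for every pair in block $i$. Then $\Gamma_i^+$ has at least $B/q\ge T$ labelled copies, while $\Gamma_0^+$ has none. These graphs have the same number $O(M)$ of edges, and relaxation time $O(1)$.

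If $H$ is a core, $\Gamma_0^+$ has no unlabelled copy either. To see this, map $\Gamma_0$ to $H$ by sending $X_w$ to $w$ and each $x'$ to the image of $x$. Any copy is mapped isomorphically onto $H$. It cannot contain a primed vertex, because all neighbors of such a vertex have the same image and $H$ has no leaf. So it needs an edge between $X_u$ and $X_v$, and there is none.

The answer to any query on $\Gamma_0^+$ changes in at most one of the graphs $\Gamma_i^+$. For an algorithm with $r$ queries, some $i$ is therefore noticed with probability at most $r/N$. Distinguishing $\Gamma_0^+$ from this $\Gamma_i^+$ requires $r/N\ge1/3$.

**Case 2: $\Phi(c^{J,q})\ge T$ for some $J$.** Take the blow-up of an optimal point. Declare $X_v$ inner for $v\in J$, and outer otherwise. Let $b=\lceil M/q\rceil$, and add $b$ disjoint edges, each with one end on each side. There are now $\Theta(b)$ crossing edges and $O(\tau b)$ inner ports.

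Delete each crossing edge $e=xy$, where $x$ is outer. Attach $N$ new outer leaves $x_{e,1},\dots,x_{e,N}$ to $x$, and one new inner leaf $y_e$ to $y$. This gives a reference graph $\Gamma_0$ with $O(M+Nb)=O(M)$ edges and no edge between its sides.

Obtain $\Gamma_i$ by switching $xx_{e,i},\,yy_e$ to $xy,\,x_{e,i}y_e$ for every $e$. Obtain $\Delta_i$ from $\Gamma_i$ by splitting each inner vertex into leaves labelled $0$, one for each port. By Lemma 5.1, all the graphs $\Gamma_i^+$ and $\Delta_i^+$ with $i\ge1$ have the same number of edges, and relaxation time $O(\tau)$.

The graph $\Gamma_i^+$ contains the blow-up, so it has at least $T$ labelled copies. The graph $\Delta_i^+$ has none. If $H$ is a core, an unlabelled copy in $\Delta_i^+$ would lie in the blow-up of $H-J$, by Lemma 5.1(4). This would give a homomorphism $H\to H-J$, which is impossible.

Start the algorithm at an outer vertex of $\Gamma_0^+$, tell it the common number of edges, and stop it after $r$ queries. It discovers only outer vertices. Each of its queries involves a switched port or pair for at most one $i$. So for some $i$, no query does so with probability at least $1-r/N$. On that event, the executions on $\Gamma_i^+$ and $\Delta_i^+$ both coincide with the execution on $\Gamma_0^+$. Again $r/N\ge1/3$. ∎

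## 6 Evaluating the Bound

We derive the table in Section 1.3. Write $c=\tau M/q$. In each case, the entry follows by solving $A(q)\le T$.

**Hamiltonian motifs.** Here $B=M^{k/2}$, and $\prod_vn_v$ is the product of $\sqrt{n_un_v}$ over the edges of a Hamiltonian cycle. For $J=V(H)$, this gives $\Phi=c^{k/2}$, attained at $n_v=\sqrt c$. Every other $J$ is crossed at least twice by the cycle, so it gives at most $B/q$.

**Cliques.** Here $B=M\alpha^{k-2}$. For $J=V(H)$, the two largest values have product at most $c$, and every other value is at most $\beta=\min(\alpha,\sqrt c)$. Thus $\Phi=c\beta^{k-2}$, attained with one value $c/\beta$ and all others $\beta$. For every other $J$, the vertex of largest value lies on a cut edge, so $\Phi\le(M/q)\alpha^{k-2}$.

**The path with edges $12,23,34$.** Here $B=M^2$. Every $J$ meets $12$ or $34$, so $\Phi\le cM$. Equality holds for $J=\{1,2\}$ and $n=(c,1,1,M)$.

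**The triangle $123$ with tail $34$.** Here $B=M^2$. A set $J$ that cuts $12$ or $34$ gives at most $B/q$, and $J=V(H)$ gives $c^2$. The set $J=\{1,2\}$ gives $M\min\{c,(M/q)^2\}$, attained with $n_1=n_2$, $n_3=1$ and $n_4=M$. The set $J=\{3,4\}$ gives at most $c\min\{M,(M/q)^2\}$, which is no larger.

## A Proof of Theorem 1.4

We estimate $M$ by testing adjacency between two walks. The cost is governed by
$$\lambda=\frac1{M^2}\sum_{\text{arcs }(x,y)}\min\{d(x)d(y),M\}\ \in[1/M,1].$$

**Lemma A.1.** *Given $\tau$ and $\overline M$, a crawler can estimate $M$ within a factor $1\pm\varepsilon$, with probability $0.99$, using $\widetilde O(1/\lambda+\tau/\sqrt\lambda)$ queries.*

*Proof.* For $\kappa\ge1$, define
$$W=\sum_{\text{arcs }(x,y)}\min\{d(x)d(y),\kappa\},\qquad p_1=\frac W{\kappa M},\qquad p_2=\frac W{M^2}.$$
Then $M=\kappa p_1/p_2$.

Fix $\theta\in(0,1]$, and set $q=1/\theta+\tau/\sqrt\theta$ and $R=\lceil Cq/\varepsilon^2\rceil$. Take two independent stationary walks with $R$ positions each. In each of $R$ trials, pick uniform positions of the two walks, occupied by $x$ and $y$, and a random neighbor $x'$ of $x$. Let $\hat p_1$ and $\hat p_2$ be the averages of
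$$\min\{1,d(x)d(x')/\kappa\}\qquad\text{and}\qquad\mathbf 1_{xy\in E}\min\{1,\kappa/(d(x)d(y))\}.$$
These are unbiased estimates of $p_1$ and $p_2$.

Suppose $p_1,p_2\ge\theta$. Let $w(x,y)=\min\{d(x)d(y),\kappa\}/W$, a symmetric probability distribution on arcs. It satisfies
$$w(x,y)\le\frac1{Mp_1},\qquad w(x,y)\le\frac{\pi(x)\pi(y)}{p_2}.$$
Given the walks, the means of $\hat p_1/p_1$ and $\hat p_2/p_2$ are $\sum w(x,y)\xi_1(x)$ and $\sum w(x,y)\xi_1(x)\xi_2(y)$. Their conditional variances have expectation at most $1/(R\theta)$.

Put $\eta=8q/R$. By Lemma 3.2(3), both relative variances are at most $1/(R\theta)+2\eta V_1+\eta^2V_2$, where
$$V_1=\sum w(x,y)w(x',y')K(x,x'),\qquad V_2=\sum w(x,y)w(x',y')K(x,x')K(y,y').$$

The eigenvalues of $K$ are at most $\tau/q$. Hence
$$V_2\le\Big(\frac\tau q\Big)^2\sum\frac{w(x,y)^2}{\pi(x)\pi(y)}\le\frac{(\tau/q)^2}{p_2}\le1.$$

The reproducing property of $K$ gives $V_1=\sup_h\big(\sum w(x,y)h(x)\big)^2/\|h\|_*^2$. Now $|h(x)|\le\sqrt{|h(x)h(y)|}+|h(x)-h(y)|$. Jensen's inequality and the two bounds on $w$ therefore give
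$$\Big|\sum w(x,y)h(x)\Big|\le\Big(\sum w\,h(x)^2h(y)^2\Big)^{1/4}+\Big(\sum w\,(h(x)-h(y))^2\Big)^{1/2}\le\frac{\|h\|}{p_2^{1/4}}+\sqrt{\frac{2\mathcal E(h,h)}{p_1}}.$$
By Cauchy–Schwarz, $V_1\le\tau/(q\sqrt{p_2})+2/(qp_1)\le3$. For large $C$, each estimate is thus within a factor $1\pm\varepsilon/3$ with probability $0.9$.

Now try $\theta=1,1/2,1/4,\dots$. For each $\theta$, try all powers of two $\kappa\le2\overline M$. Replace each estimate by the median of $O(\log\overline M)$ independent repetitions. Output $\kappa\hat p_1/\hat p_2$ as soon as both medians are at least $10\theta$.

If $\min(p_1,p_2)<\theta$, Markov's inequality shows that the test rejects with probability $1-\overline M^{-10}$. Otherwise, both medians are accurate with that probability. For $\kappa\in[M,2M)$ we have $p_1,p_2\ge\lambda/2$, so the search stops once $\theta\le\lambda/40$. A union bound over the $O(\log^2\overline M)$ tests finishes the proof. Each stationary start costs $O(\tau\log\overline M)$ queries, as before. ∎

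*Proof of Theorem 1.4.* Let $w_j$ be the number of closed walks of length $j$ in $G$. At most $\min\{d(x)d(y),M\}$ closed walks of length four begin with the arc $(x,y)$. So $w_4\le\lambda M^2$.

Since $H$ is Hamiltonian, $T\le w_k$. Also $w_j$ is the $j$-th power sum of the adjacency eigenvalues, so for $k\ge4$,
$$T\le w_k\le w_4^{k/4}\le(\lambda M^2)^{k/4}.$$
It follows that $\tau/\sqrt\lambda\le\tau M/T^{2/k}$ and $1/\lambda\le(M^{k/2}/T)^{4/k}\le M^{k/2}/T$. Thus Lemma A.1, after rescaling, provides $\widehat M\in[M,(1+\varepsilon)M]$ within the claimed cost.

Run MOSAIC with $\widehat M$ in place of $M$ and with $\alpha=\widehat M^{1/2}$. Lemmas 4.1 and 4.3 remain true with an upper bound on the number of arcs. In Lemma 4.2, the quantities $\mathbf E\,\mathcal O(\phi)$ and $\mathbf E[\mathcal O(\phi)\mathbf 1_{\rm good}]$ acquire the factor $(\widehat M/M)^s=1+O(\varepsilon)$. This changes Lemma 4.4 by a constant factor and adds $O(\varepsilon T)$ to the bias, which we absorb by rescaling $\varepsilon$.

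Section 6 now gives the query bound. Interleaving the whole procedure with an exhaustive crawl caps the cost at $\widetilde O(m)$. ∎
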